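\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\CA}{\mathcal C_A}

\title{Euler equations on $\gl(n,\R)$, real plane curves,\\ and theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For the integrable Euler equation on $\gl(n,\R)$ we count the connected components of every isospectral set with a smooth spectral curve, and determine which of them consist of global solutions. We also show that the isospectral sets form a locally trivial fibration over the smooth curves for $n\le5$, and that this fails for every $n\ge6$.
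\end{abstract}

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{main}
\frac{d}{dt}X=[X^2,A],
\end{equation}
where $X$ is a real $n\times n$ matrix, $n\ge3$, and $A$ is a constant real matrix with distinct real eigenvalues. It is an Euler equation on $\gl(n,\R)$, integrable by the work of Manakov \cite{Man} and of Mishchenko and Fomenko \cite{MF}. Its integrals are the coefficients of a plane curve $C$ of degree $n$, the spectral curve. Their common level sets $\T_C$ are not compact, and solutions may leave them in finite time. The problem of telling such solutions from global ones goes back to \cite{BIKO}.

For $n=3$ and smooth $C$ the problem was solved by Aleshkin and Izosimov \cite{AI}. They found that $\T_C$ has $4$, $8$ or $6$ components, according to the position of the ovals of the cubic $C$, and they read off the behavior of a solution from a hexagon inscribed in $C$. They asked how this extends to larger $n$, whether the real part $C_\R$ always determines the topology of $\T_C$, and whether the nesting of ovals matters.

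We address all three questions. For every $n$ we give a closed formula for the number of components of $\T_C$, and a blow-up criterion valid for almost all initial conditions. The formula involves an invariant which does not appear separately for cubics, namely whether $C_\R$ divides $C$. As a result, nesting matters for $n=4$, and for $n=5$ the arrangement of the ovals no longer determines even the number of components. For $n\ge6$ the Euler characteristic of $\T_C$ can change while $C$ stays smooth.

Our starting point is the well-known description of $\T_C$ as a bundle over the complement of the theta divisor in the Jacobian \cite{B90,Gav}. Real Jacobians are treated in \cite{GH,Vin}. The real tori which miss the theta divisor were found by Dubrovin and Natanzon \cite{DN}, and our sufficient condition for global existence is their condition, written for equation \eqref{main}. Singular points of systems of this type are studied in \cite{Iz}. The main new work here concerns the tori which do meet the theta divisor: into how many pieces it cuts them, and how the pieces vary with the curve. We know of no earlier count of the components of $\T_C$ for $n\ge4$.

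The results are stated in Section \ref{results} and proved in Section \ref{proofs}. Section \ref{discussion} lists what remains open.

\section{Main constructions and results}\label{results}

\subsection{Spectral curves and isospectral sets}

After a conjugation, $A=\mathrm{diag}(a_1,\dots,a_n)$ with $a_1<\dots<a_n$. Put
\[
X_z=z_3X+z_1A-z_2\Id,\qquad C_X=\{z\in\CP^2:\det X_z=0\}.
\]
We use the affine coordinates $\lambda=z_1/z_3$, $\mu=z_2/z_3$. Equation \eqref{main} is equivalent to
\begin{equation}\label{lax}
\dot X_\lambda=[X_\lambda,Y_\lambda],\qquad X_\lambda=X+\lambda A,\quad Y_\lambda=\lambda^{-1}(X_\lambda^2-X^2),
\end{equation}
so the \emph{spectral curve} $C_X$ is constant in time. It belongs to the affine space $\CA$ of real curves of degree $n$ which meet the line at infinity $z_3=0$ exactly at the points $\infty_i=(1:a_i:0)$. For $C\in\CA$ let
\[
\T_C=\{X\in\gl(n,\R):C_X=C\}.
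\]
Unless stated otherwise $C$ is smooth, so its genus is $g=(n-1)(n-2)/2$.

As in \cite{AI}, every component of $C_\R=C\cap\RP^2$ is called an \emph{oval}, and an oval is \emph{bounded} if it contains none of the points $\infty_i$. We write $b$ for the number of bounded ovals, $k\ge1$ for the number of unbounded ones, and $s=b+k$. The curve is \emph{dividing} if $C\setminus C_\R$ is disconnected. By the theorems of Harnack and Klein, $s\le g+1$; curves with $s=g+1$, called \emph{$M$-curves}, are dividing; and dividing curves have $s\equiv g+1\pmod 2$.

\subsection{Components of isospectral sets}

\begin{theorem}\label{count}
Let $n\ge3$, and let $C\in\CA$ be smooth. The number of connected components of $\T_C$ is
\begin{enumerate}
\item $2^{n+b-1}$, if $C$ is not dividing;
\item $2^{n+b-1}+2^{n-1}$, if $C$ is dividing but is not an $M$-curve;
\item $2^{n+b-1}+2^{n-1}-2^{n-k}$, if $C$ is an $M$-curve.
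\end{enumerate}
\end{theorem}

For $n=3$ the second case does not occur. The first gives $4$, and the third gives $8$ for $(b,k)=(1,1)$ and $6$ for $(b,k)=(0,2)$. These are the numbers found in \cite{AI}.

\subsection{Blow-up and global solutions}

Consider the $n$ maximal minors of the matrix $X_z$ with its first row deleted. We shall see that the divisor of their common zeros on $C_X$ is $D_X+\infty_2+\dots+\infty_n$, where $D_X$ is effective of degree $g$. For $n=3$, $D_X$ is the vertex $P_1$ of the hexagon of \cite{AI}.

\begin{definition}
A matrix $X$ with smooth spectral curve is \emph{spread} if the $g+1$ points of $D_X+\infty_1$ are real and lie on pairwise different ovals.
\end{definition}

The flow \eqref{main} on $\T_C$ covers a linear flow on $g$-dimensional tori, whose velocity depends only on $C$ (Proposition \ref{flow}). We call $C$ \emph{non-resonant} if the trajectories of this linear flow are dense. A solution is said to \emph{blow up} if its maximal interval of existence is bounded on both sides.

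\begin{theorem}\label{dyn}
For every $n\ge3$ and every $A$ as above, the following hold.
\begin{enumerate}
\item Spread matrices form a non-empty open set, and the solutions through them exist for all times. If $C$ is an $M$-curve, the spread matrices in $\T_C$ fill exactly $2^{n-k}$ components, each diffeomorphic to $(S^1)^g\times\R^{n-1}$. Otherwise $\T_C$ contains none.
\item For any smooth $C$, each of the other components of $\T_C$ contains a non-empty open set of blow-up solutions. If $C$ is non-resonant, all solutions on these components blow up.
\item Almost every $C\in\CA$ is non-resonant. For almost every $X\in\gl(n,\R)$, the solution through $X$ is global if $X$ is spread, and blows up otherwise.
\end{enumerate}
\end{theorem}

Smooth cubics are never resonant, so for $n=3$ we recover the hexagon criterion. For larger $n$, resonant curves do have to be excluded.

\begin{example}[Four-dimensional rigid body]
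Skew-symmetric solutions are global, because $\operatorname{tr}X^2$ is conserved. For $n=4$ and $X^t=-X$ we have
\[
\det X_z=l_1l_2l_3l_4+z_3^2\sum_{i<j}x_{ij}^2\prod_{r\ne i,j}l_r+z_3^4\,(\operatorname{Pf}X)^2,\qquad l_i=a_iz_1-z_2 .
\]
Varying $x_{12},x_{13},x_{14},x_{34}$, we see that these forms are Zariski dense among the forms $l_1l_2l_3l_4+z_3^2q(z_1,z_2)+cz_3^4$. So the generic such curve is smooth. If $x_{12}=x_{34}=1$ and the other $x_{ij}$, $i<j$, vanish, the real part consists of two disjoint conics. A nearby generic skew-symmetric $X$ thus has a smooth curve with two ovals, and is not spread. By Theorem \ref{dyn}, its component of $\T_C$ carries both global and blow-up solutions.
\end{example}

\subsection{Dependence on the curve}

\begin{theorem}\label{dep}
\begin{enumerate}
\item For $n\le5$, the map $X\mapsto C_X$ is a smooth locally trivial fibration over the set of smooth curves in $\CA$.
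\item For $n=4$, the diffeomorphism type of $\T_C$ is determined by $k$ and the isotopy class of $C_\R\subset\RP^2$. It depends on nesting: if $C_\R$ consists of two unbounded ovals, then $\T_C$ has $16$ components when they are nested and $8$ when they are not.
\item For $n=5$ and any $A$, there are smooth curves $C',C''\in\CA$ such that $\T_{C'}$ has $80$ components and $\T_{C''}$ has $64$, although $C'_\R$ is mapped onto $C''_\R$ by a homeomorphism of $\RP^2$ fixing the line at infinity pointwise.
\item For every $n\ge6$ and a dense set of matrices $A$, there is a smooth $C_0\in\CA$ such that each neighborhood of $C_0$ in $\CA$ contains a smooth curve $C$ with $\chi(\T_C)\ne\chi(\T_{C_0})$.
\end{enumerate}
\end{theorem}

Thus the bound $n\le5$ in the first statement is sharp. For $n\ge6$, even the rigid isotopy class of $C$, with its points at infinity fixed, does not determine the homotopy type of $\T_C$.

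\section{Proofs of the main results}\label{proofs}

\subsection{Matrices and line bundles}

Let $O_1,\dots,O_s$ be the ovals, $\sigma$ the complex conjugation, and $\Lambda=H_1(C;\Z)^\sigma$. This is an isotropic lattice of rank $g$. Let $\cP$ be the set of real line bundles of degree $g-1$ on $C$. For $L\in\cP$, let $w_j(L)\in\Z_2$ be the parity of the number of points which a real divisor of $L$ has on $O_j$. The components of $\cP$ are the $2^{s-1}$ level sets $\cP_w$ of $w=(w_1,\dots,w_s)$, where $\sum w_j\equiv g-1$. Each is a translate of the torus $(\Lambda\otimes\R)/\Lambda$; see \cite{GH}. We call $O_j$ odd or even according to $w_j$, and write $|w|$ for the number of odd ovals.

Let $\Theta=\{L:h^0(L)>0\}$ be the theta divisor, $\Theta_w=\Theta\cap\cP_w$, and $U=\cP\setminus\Theta$. A real effective divisor has a point on each odd oval, and its other points may be taken in conjugate pairs. Hence (cf.\ \cite{DN})
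\begin{equation}\label{empty}
\Theta_w=\emptyset\iff|w|=g+1 .
\end{equation}
Let $\widetilde\cP\to\cP$ be the covering of degree $2^{n-1}$ whose points are bundles $L$ with orientations of the real lines $L_{\infty_1},\dots,L_{\infty_n}$, up to simultaneous reversal. Let $\widetilde U$ be the preimage of $U$.

\begin{proposition}\label{corr}
Let $L_X$ be the cokernel of $X_z\colon\cO(-2)^n\to\cO(-1)^n$. Then $X\mapsto L_X$ is a principal bundle $\T_C\to U$ for the group $(\R^*)^n/\R^*$ of diagonal conjugations, and
\[
\T_C\simeq\widetilde U\times\R^{n-1}.
\]
The matrix $X$ is spread if and only if $|w(L_X)|=g+1$.
\end{proposition}

\begin{proof}
Consider real $n\times n$ matrices $M$ of linear forms whose determinant defines $C$. By \cite[Propositions 3.1 and 3.3]{B00}, which hold over any field, taking cokernels identifies their classes under $M\mapsto PMQ^{-1}$ with $U$, and only scalar pairs $(P,Q)$ fix $M$. Since $(0:1:0)\notin C$, each class contains a matrix $z_3X+z_1A'-z_2\Id$. The eigenvalues of $A'$ are the $a_i$, so we can make $A'=A$. The remaining freedom is diagonal conjugation.

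The standard basis gives sections $e_1,\dots,e_n$ of $L_X(1)$, of which only $e_i$ is non-zero at $\infty_i$. Diagonal conjugation rescales the vectors $(e_i/z_1)(\infty_i)\in L_{\infty_i}$. So the quotient of $\T_C$ by the positive diagonal matrices is $\widetilde U$. A principal $\R^{n-1}$-bundle is trivial, which gives the diffeomorphism.

On $C$ the cofactor matrix of $X_z$ has rank one, and the common zeros of its first row are the zeros of $e_1$. Thus $D_X$ is an effective divisor of $L_X(\infty_1)$, and $D_X+\infty_1$ has the same parities as $L_X$. This gives the last claim.
\end{proof}

The next statement is standard; cf.\ \cite{B90}. Let $\xi\in H^1(C,\cO)$ be the class of the cocycle $\mu^2/\lambda$ for the covering of $C$ by the charts $z_3\ne0$ and $z_1\ne0$.

\begin{proposition}\label{flow}
Under \eqref{main}, $L_X$ moves with constant velocity $\pm\xi$. The solution $X(t)$ exists exactly until this linear motion reaches $\Theta$. If holomorphic differentials are identified with forms $h$ of degree $n-3$, then $\xi$ is, up to sign, the functional $h\mapsto h(0,1,0)$. In particular, $\xi\ne0$.
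\end{proposition}

\begin{proof}
By \eqref{lax}, the equation $\dot\psi=-Y_\lambda\psi$ transports eigenvectors of $X_\lambda$ over the first chart. Over the second chart we may replace $Y_\lambda$ with $-\lambda^{-1}X^2$. The two transports differ by the factor $\exp(t\mu^2/\lambda)$, which proves linearity. A trajectory of an invariant vector field on a principal bundle exists as long as its projection does (Lichnerowicz's theorem, used in the same way in \cite{AI}). Finally, if $f(\lambda,\mu)=0$ is the equation of $C$, then $\xi$ sends $h\,d\lambda/f_\mu$ to
\[
\sum_i\operatorname{Res}_{\infty_i}\frac{\mu^2h\,d\lambda}{\lambda f_\mu}=\pm\sum_i\frac{a_i^2\,h(1,a_i,0)}{\prod_{j\ne i}(a_i-a_j)}=\pm h(0,1,0).\qedhere
\]
\end{proof}

\subsection{Two characters of the lattice $\Lambda$}

We have $\pi_1(\cP_w)=\Lambda$. Let $\rho\colon\Lambda\to\Z_2^n/(1,\dots,1)$ be the monodromy of $\widetilde\cP$ over $\cP_w$. Let $\tau_w\colon\Lambda\to\Z_2$ be the first Stiefel--Whitney class of the real line bundle $\cO(\Theta)$ on $\cP_w$; it is the intersection number with $\Theta_w$. Denote by $r_j\in\Z_2^n/(1,\dots,1)$ the indicator vector of the set $\{i:\infty_i\in O_j\}$.

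\begin{proposition}\label{char}
The lattice $\Lambda$ is generated by the ovals and by the cycles $\gamma+\sigma\gamma$, where $\gamma$ is a path in $C\setminus C_\R$ from a point $p$ to $p$ or to $\sigma p$. We have
\[
\rho(O_j)=r_j,\qquad\tau_w(O_j)=w_j+1,\qquad\rho(\gamma+\sigma\gamma)=0,
\]
and $\tau_w(\gamma+\sigma\gamma)$ is $0$ if $\gamma$ ends at $p$, and $1$ if it ends at $\sigma p$.
\end{proposition}

\begin{proof}
Lift a triangulation of the bordered surface $C/\sigma$ to $C$. Let $z$ be a cycle with $z-\sigma z=\partial c$. Then $c+\sigma c$ is an invariant $2$-cycle, so it vanishes, because $\sigma$ reverses orientation. Hence $c=c'-\sigma c'$, and the cycle $z-\partial c'$ is invariant. Write it as $z_0+y+\sigma y$, with $z_0$ supported in $C_\R$. The coefficients of $\partial z_0$ are even. After subtracting some ovals, $z_0$ is therefore divisible by $2$ and can be absorbed in $y$. The image of $y$ in $C/\sigma$ is then a cycle. Since $H_1(C/\sigma;\Z)$ is generated by loops in the interior, the first claim follows.

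The class $O_j$ is represented by the loop $L'(p)$, where $p$ runs over $O_j$ and $L'$ is a fixed real bundle of degree $g-2$, of parity $w_j+1$ on $O_j$. The canonical section of $\cO(p)$, evaluated at $\infty_i$, changes sign once along this loop if $\infty_i\in O_j$, and never otherwise. So $\rho(O_j)=r_j$. Next, $\cO(-\Theta)$ is the determinant of cohomology $\delta(L)=\det H^0(L)\otimes\det H^1(L)^{-1}$, and
\[
\delta(L'(p))=\delta(L')\otimes L'_p\otimes T_pC .
\]
As the oval is orientable, $\tau_w(O_j)=w_j+1$.

The class $\gamma+\sigma\gamma$ is represented by a loop $L''(p+\sigma p)$, where $p$ runs over $\gamma$. The canonical section now has no real zeros, so $\rho$ vanishes. Up to a constant factor, $\delta$ is the determinant of the space of sections of $L''(p+\sigma p)$ over the two points $p,\sigma p$. Restriction to $p$ identifies the real part of this space with a complex line, and so orients it. Restriction to $\sigma p$ gives the opposite orientation. This gives the value of $\tau_w$.
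\end{proof}

The vectors $r_j$ of bounded ovals vanish, and the only relation between the other $k$ vectors is $\sum r_j=0$. So $\rho(\Lambda)$ has order $2^{k-1}$. Over each $\cP_w$ the covering $\widetilde\cP$ therefore consists of $2^{n-k}$ tori, with fundamental group $\Lambda_0=\ker\rho$. In all, $\widetilde\cP$ consists of $2^{s-1}2^{n-k}=2^{n+b-1}$ tori.

\begin{proposition}\label{null}
The character $\tau_w$ vanishes on $\Lambda_0$ if and only if
\begin{equation}\label{star}
C\text{ is dividing and all bounded ovals are odd.}
\end{equation}
\end{proposition}

\begin{proof}
We ask when $\tau_w$ factors through $\rho$. By Proposition \ref{char}, this happens if and only if three conditions hold: no path in $C\setminus C_\R$ joins conjugate points; $w_j=1$ for bounded ovals; and the sum of $w_j+1$ over the unbounded ovals is even. The first two conditions are \eqref{star}. They imply the third, since $\sum_{j=1}^s(w_j+1)\equiv g-1+s\equiv0$ for a dividing curve.
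\end{proof}

\subsection{Counting the components}

\begin{proposition}\label{cut}
Let $T$ be a component of $\widetilde\cP$ over $\cP_w$, and let $\widetilde\Theta\subset T$ be the preimage of $\Theta_w$. Assume that $\Theta_w\ne\emptyset$. Then $T\setminus\widetilde\Theta$ has two components if \eqref{star} holds, and is connected otherwise.
\end{proposition}

\begin{proof}
We use coefficients in $\Z_2$. By duality, $H^0(T\setminus\widetilde\Theta)=H_g(T,\widetilde\Theta)$. The exact sequence of the pair then shows that the number of components is
\begin{equation}\label{dual}
1+\dim\ker\bigl(H_{g-1}(\widetilde\Theta)\to H_{g-1}(T)\bigr).
\end{equation}

Let $S_w$ be the closed $(g-1)$-manifold of real effective divisors of degree $g-1$ with parities $w$. It is connected. Indeed, two points on one oval can be merged and turned into a conjugate pair, and conjugate pairs move in the connected surface $C/\sigma$. Let $\widetilde S$ be the pull-back of the covering $T\to\cP_w$ under the Abel map $S_w\to\Theta_w$, and let $c$ be its number of components. Thus $c$ is the index of $\rho(\Lambda_w)$ in $\rho(\Lambda)$, where $\Lambda_w$ is the image of $\pi_1(S_w)$ in $\Lambda$.

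The Abel map is an isomorphism over the locus $h^0=1$. For $n=3$ this locus is all of $\Theta$. For $n\ge4$ the curve is not hyperelliptic, so by Martens' theorem \cite[Ch.~IV]{ACGH} the locus $h^0=r+1\ge2$ has dimension at most $g-2-2r$. Its preimage then has dimension at most $g-2-r$. Hence $\widetilde S\to\widetilde\Theta$ is a homeomorphism outside closed semialgebraic sets of codimension at least two. So the $c$ components of $\widetilde S$ give a basis of $H_{g-1}(\widetilde\Theta)$. The sum of their classes in $T$ is dual to $\tau_w|_{\Lambda_0}$. If $c=1$, the claim now follows from \eqref{dual} and Proposition \ref{null}.

If $|w|\le g-3$, a divisor in $S_w$ can have a point on any prescribed oval. Moving this point, we see that $\Lambda_w$ contains all ovals, so $c=1$.

If $|w|=g-1$, then $S_w$ is the product of the odd ovals, and they generate $\Lambda_w$. At most two ovals are even. In view of the relation $\sum r_j=0$, we have $c=1$ unless there are two even ovals and both are unbounded. In this last case $c=2$, the curve is an $M$-curve, and \eqref{star} holds. The surface $C/\sigma$ is then planar, so any $g$ ovals form a basis of $\Lambda$. Hence $\Lambda_w$ is a primitive sublattice of $\Lambda$ of rank $g-1$, and $\Lambda_w\cap\Lambda_0$ is primitive in $\Lambda_0$. Each component of $\widetilde S$ is a torus whose fundamental group maps isomorphically onto $\Lambda_w\cap\Lambda_0$. The two components therefore have the same non-zero class in $H_{g-1}(T)$, and \eqref{dual} equals $2$.
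\end{proof}

We can now prove Theorem \ref{count}. By Proposition \ref{corr}, we have to count the components of $\widetilde U$. If $C$ is not dividing, none of the $2^{n+b-1}$ tori is disconnected. If $C$ is dividing, then $2^{k-1}$ vectors $w$ satisfy \eqref{star}, and $2^{k-1}2^{n-k}=2^{n-1}$ tori lie over them. Each of these is cut in two, unless $\Theta_w$ is empty. By \eqref{empty}, the exception occurs only for $M$-curves, and then for exactly $2^{n-k}$ tori. This proves the theorem.

\subsection{Global existence and blow-up}

Here we prove Theorem \ref{dyn}. By Proposition \ref{corr} and \eqref{empty}, the spread matrices are exactly those lying over the tori which miss $\Theta$. This gives the number and the topology of their components, and Proposition \ref{flow} gives global existence. The set of spread matrices is open because parities are locally constant in families. To see that it is non-empty, we need an $M$-curve in $\CA$. The last step of Harnack's construction (see \cite{Viro}) gives an $M$-curve of degree $n$ meeting a line at $n$ points, which may be chosen freely in a certain segment. Any $n$ points of $\RP^1$ can be moved into a given segment by a projective transformation. This proves the first statement.

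Now let $\Theta_w\ne\emptyset$. Call a point of $\Theta$ \emph{transversal} if $\Theta$ is smooth there and is not tangent to $\xi$. The divisor $\Theta$ is irreducible and is not preserved by any non-zero translation. So its non-transversal real points form a set of dimension at most $g-2$. A transversal point has a flow box in which every trajectory crosses $\Theta$.

If $C$ is non-resonant, every half-trajectory in $\cP_w$ enters such a box at arbitrarily large times, so all solutions blow up. For arbitrary $C$, let $V$ be a component of $T\setminus\widetilde\Theta$. Its boundary either equals $\widetilde\Theta$ or separates $T$. In both cases it has dimension $g-1$ and contains a transversal point. The flow box of this point meets $V$ in a non-empty open set. A linear flow on a torus is recurrent, so trajectories starting in the box return to it, and cross $\widetilde\Theta$, in both directions of time. This proves the second statement.

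For the third, let $W\subset H_1(C;\CC)$ be the preimage of $\CC\xi$ under the period map $H_1(C;\CC)\to H^0(K_C)^*$. It has dimension $g+1$ and contains the kernel $W_0$ of this map, which is Lagrangian. It is defined for all smooth complex curves through the points $\infty_i$, and depends on the curve holomorphically. If a real curve is resonant, then
\begin{equation}\label{res}
W\cap(\Lambda'\otimes\CC)\ne0
\end{equation}
for one of the countably many sublattices $\Lambda'\subset\Lambda$ of rank $g-1$. Condition \eqref{res} is the vanishing of a holomorphic determinant. Suppose that it holds, for one $\Lambda'$, on a set of positive measure in a small ball of $\CA$. Then it holds identically. By analytic continuation, it also holds for every image of $\Lambda'$ under monodromy.

The monodromy group is Zariski dense in $\mathrm{Sp}(2g,\CC)$. Indeed, our family contains the level curves of a morsification of the singularity $\prod(a_i\lambda-\mu)$ by a linear term. Their vanishing cycles span the homology of the Milnor fiber, hence also $H_1(C)$, and they are conjugate up to sign \cite[\S\S2--3]{AGV}. So the operators $x\mapsto\langle x,\delta\rangle\delta$, where $\delta$ runs over the vanishing cycles, generate an irreducible Lie algebra. By \cite[Lemme 5.11]{De}, an irreducible Lie algebra generated by such operators is the whole symplectic algebra.

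It follows that $W$ meets every isotropic subspace of dimension $g-1$. But a Lagrangian complement to $W_0$ meets $W$ in a line, and so it has a hyperplane meeting $W$ trivially. This contradiction shows that resonant curves form a null set. The image of the polynomial map $X\mapsto C_X$ contains all smooth curves of $\CA$. This map is therefore a submersion almost everywhere, and preimages of null sets are null. Theorem \ref{dyn} is proved.

\subsection{Local triviality for $n\le5$}

\begin{proposition}\label{triv}
For $n\le5$, the sets $U=\cP\setminus\Theta$ form a smooth locally trivial fibration over the space of smooth real plane curves of degree $n$ with real points.
\end{proposition}

\begin{proof}
For $n\le4$ the divisor $\Theta$ is smooth, and Ehresmann's theorem applies to the pair $(\cP,\Theta)$. Let $n=5$, so that $g=6$ and $K_C=\cO(2)$. Blow up the family of the manifolds $\cP$ along the section $C\mapsto\cO_C(1)$. This does not change $U$. We shall show that, up to a non-vanishing factor, the pull-back of a local equation of $\Theta$ has one of the forms
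\begin{equation}\label{forms}
x,\quad xy-zu,\quad e^3,\quad e^3x,\quad e^3(xy-z^2+e^2),\quad e^3(xy-z^2+e^2u^2),
\end{equation}
where the letters are part of a system of fiber coordinates. This suffices. A vector field on the base then lifts locally to a field preserving the ideal of this equation. The lifts can be glued by a partition of unity, and integrated because the fibers are compact.

Near a point $L$ of the family, $\Theta$ is given by $\det N=0$. Here $N$ is a real analytic square matrix of size $h^0(L)$, whose corank at every point equals $h^0$. Its differential along the fiber is dual to the multiplication map $H^0(L)\otimes H^0(K_C\otimes L^{-1})\to H^0(K_C)$; see \cite[Ch.~IV]{ACGH}. For $h^0(L)=1$ we get the first form in \eqref{forms}.

A divisor of degree five fails to impose independent conditions on conics only if four of its points are collinear. So $h^0(L)\ge2$ implies $L=\cO(1)(p-q)$. For $p\ne q$, the two spaces of sections are given by the lines through $q$ and the lines through $p$. Their four products are independent, which gives the second form.

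There remains $L=\cO(1)$. Using the basis $z_1,z_2,z_3$ of sections, write $N=S+R$ with $S$ symmetric and $R$ skew-symmetric. The six entries of $S$ are fiber coordinates, and $R=R_2(S)+O(|S|^3)$ with $R_2$ quadratic. The tangent vector given by evaluation of conics at $v\in\CC^3$ is $S=vv^t$. On the blow-up, $S=e\hat S$ and $N=e\hat N$, where
\[
\hat N=\hat S+eR_2(\hat S)+O(e^2).
\]
At the points of the exceptional divisor $e=0$ where $\hat S$ has rank $3$ or $2$, we get the third and fourth forms. Near a point $\hat S=vv^t$, the Schur complement of a non-zero diagonal entry of $\hat N$ is
\[
\begin{pmatrix}x&z+e\varphi\\ z-e\varphi&y\end{pmatrix},
\]
where $x,y,z,e$ are part of a system of fiber coordinates. Its determinant is $xy-z^2+e^2\varphi^2$. Let $\varphi_0=\varphi|_{x=y=z=0}$. As a function of $x,y,z$, the determinant has a non-degenerate critical point whose coordinates are divisible by $e^2\varphi_0$. The critical value is therefore $e^2\varphi_0^2$ times a positive function. By the Morse lemma with parameters, we obtain one of the last two forms, provided that the zeros of $\varphi$ on the surface $\{e=0,\ \hat S=vv^t\}$ are simple.

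On this surface, $\varphi$ is the restriction of the skew form $R_2(vv^t)$ to the plane $\ker vv^t$. Up to a non-vanishing factor, it is the quintic form $\Phi(v)=v\wedge R_2(vv^t)$. We claim that $\Phi=0$ is the equation of $C$; since $C$ is smooth, this will finish the proof. At the bundles $\cO(1)(p-q)$ the matrix $N$ has rank one, so $\varphi=0$. As $q\to p$, they approach $\cO(1)$ in the direction of evaluation at $p$. Hence $\Phi$ vanishes on $C$.

To see that $\Phi\ne0$, take $v=(0,1,0)$, so that $vv^t=\pm\xi$ by Proposition \ref{flow}. We use a \v Cech computation of the kind made by Hitchin in \cite{Hi}. The monomials $\mu^i\lambda^j$, $0\le i\le4$, $j\in\Z$, form a basis of functions on the overlap of our two charts. As a section of $\cO(d)$, such a monomial extends to the chart $z_3\ne0$ if $j\ge0$, and to the chart $z_1\ne0$ if $i+j\le d$. In particular, $H^1(K_C)$ is spanned by $\mu^4/\lambda$. The plane $\ker vv^t\subset H^0(\cO(1))$ is spanned by $1$ and $\lambda$. Along the family with transition function $\exp(t\mu^2/\lambda)$, the $t^2$-coefficient of $N$ on this plane is the second-order obstruction to extending sections. Modulo $t^3$,
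\[
\exp(t\mu^2/\lambda)\cdot1=1+t\frac{\mu^2}{\lambda}+t^2\frac{\mu^4}{2\lambda^2},\qquad
\exp(t\mu^2/\lambda)\cdot(\lambda-t\mu^2)=\lambda-t^2\frac{\mu^4}{2\lambda}.
\]
The obstruction for $1$, paired with $\lambda$, is $1/2$. The obstruction for $\lambda$, paired with $1$, is $-1/2$. So the skew part of the $t^2$-coefficient is non-zero on this plane, and $\Phi(v)\ne0$.
\end{proof}

The principal bundle of Proposition \ref{corr} is defined over the whole family of smooth curves in $\CA$. A principal bundle over the product of $U$ and a ball is pulled back from $U$. This proves the first statement of Theorem \ref{dep}.

For the second, recall Klein's classification of quartics (see \cite{GH,Ro}). Smooth quartics with isotopic real parts are joined by a path of smooth real quartics. A non-empty real part consists either of two nested ovals or of $s\le4$ unnested ones. A quartic with two ovals is dividing exactly when they are nested. The numbers $16$ and $8$ now come from Theorem \ref{count}.

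Let two quartics have isotopic real parts and the same $k$. We claim that the path can be chosen to take the unbounded ovals of the first to those of the second. For nested ovals this is automatic. For unnested ovals, consider the form
\[
(z_1^2-z_2^2)^2+(z_2^2-z_3^2)^2+(z_3^2-z_1^2)^2 .
\]
Its projective symmetries realize all permutations of its four real zeros $(\pm1:\pm1:1)$. Add a small form which is negative at $s$ of the zeros, positive at the others, and invariant under the permutations of the former. The $s$ ovals of the resulting smooth curve can be permuted arbitrarily by the connected group $\mathrm{PGL}(3,\R)$, which proves the claim. By Proposition \ref{char}, transport along such a path preserves $\Lambda_0$. So the diffeomorphism of Proposition \ref{triv} lifts to $\widetilde U$, and the second statement follows.

\subsection{Two quintics}

We prove the third statement of Theorem \ref{dep}. It is classical that isotopic quintics need not be both dividing or both non-dividing \cite{Ro}. What we need is such a pair in the same position with respect to the line at infinity.

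Identify $z\in\RP^2$ with the polynomial $z_3t^2-z_1t+z_2$. The polynomials with the root $a_i$ form the line $l_i=0$, where now $l_i=a_iz_1-z_2-a_i^2z_3$. These five lines are tangent to the parabola $4\mu=\lambda^2$. Given signs $\varepsilon_{ij}=\pm1$ and a small $\delta>0$, the equation
\[
l_1l_2l_3l_4l_5=\delta z_3^2\sum_{i<j}\varepsilon_{ij}\prod_{r\ne i,j}l_r
\]
defines a smooth curve in $\CA$. Near the node $l_i=l_j=0$ it is modelled on $l_il_j=\delta\varepsilon_{ij}$. Each complex line is split by its real points into the halves $\operatorname{Im}\lambda>0$ and $\operatorname{Im}\lambda<0$. The smoothing joins like halves if $\varepsilon_{ij}=1$, and opposite halves if $\varepsilon_{ij}=-1$. So the curve is dividing if and only if $\varepsilon_{ij}=\eta_i\eta_j$ for some signs $\eta_i$.

The points $a_i$ cut $\RP^1$ into the intervals $I_\alpha=(a_\alpha,a_{\alpha+1})$, $\alpha\in\Z_5$, with $\infty\in I_0$. The five lines cut $\RP^2$ into eleven cells. For $\alpha\ne\beta$, the cell $[\alpha\beta]$ consists of the polynomials with one root in $I_\alpha$ and one in $I_\beta$. The last cell $Z$ contains the parabola, and we set $[\alpha\alpha]=Z$. At a monic polynomial with roots $t,t'$ we have $l_i=-(a_i-t)(a_i-t')$. Hence the smoothing of the node $ij$ connects $[i-1,j-1]$ with $[i,j]$ if $\varepsilon_{ij}=1$, and $[i-1,j]$ with $[i,j-1]$ if $\varepsilon_{ij}=-1$.

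Let $C'$ be the dividing curve given by $\eta=(1,1,-1,1,-1)$. The cells are connected as follows.
\[
\begin{array}{c|cccccccccc}
ij&12&13&14&15&23&24&25&34&35&45\\ \hline
\varepsilon_{ij}&+&-&+&-&-&+&-&-&+&-\\ \hline
\text{connected}&[01]&[03]&[03]&Z&[13]&[13]&[01]&[24]&[24]&[03]\\
\text{cells}&[12]&[12]&[14]&[14]&Z&[24]&[24]&Z&[03]&Z
\end{array}
\]
The cells $[02],[04],[23],[34]$ stay isolated, and the others merge into one region. Let $C''$ be obtained by reversing $\varepsilon_{12}$ and $\varepsilon_{25}$. These two nodes now connect $[02]$ with $Z$ and with $[14]$. The isolated cells are $[01],[04],[23],[34]$, and the others again merge. For $C''$ we have $\varepsilon_{12}\varepsilon_{13}\varepsilon_{23}=-1$, so $C''$ is not dividing.

Each curve thus consists of a non-contractible oval $J$ and four ovals bounding the isolated cells. Among these cells, only those of the form $[0\beta]$ meet the line at infinity, along the segment from $\infty_\beta$ to $\infty_{\beta+1}$. So $b=2$ and $s=5<g+1$, and Theorem \ref{count} gives $80$ components for $C'$ and $64$ for $C''$.

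In both cases $J$ and the line at infinity cross once and cut $\RP^2$ into two discs. Each disc contains one arc of each of the two other unbounded ovals. The two bounded ovals lie in the same disc, since $[23]$ and $[34]$ both border the convex region of $\R^2$ above the five lines. This describes the arrangement up to homeomorphism.

It remains to match the points at infinity. Construct $C''$ after a projective change of coordinates which preserves the line at infinity and puts the slopes in the order $a_4,a_5,a_1,a_2,a_3$. Then, for both curves, the points at infinity are distributed among the ovals as $\{\infty_1\}$, $\{\infty_2,\infty_3\}$, $\{\infty_4,\infty_5\}$. The map $(\lambda,\mu)\mapsto(-\lambda,-\mu)$ fixes the line at infinity pointwise and exchanges its two sides. So the homeomorphism can be chosen to be the identity on this line, as required.

\subsection{A jump of the Euler characteristic}

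Let $\nu(C)$ be the number of complex theta characteristics of $C$ which have no sections.

\begin{proposition}\label{parity}
For smooth $C\in\CA$, we have $2^{1-n}\chi(\T_C)\equiv\nu(C)\pmod2$.
\end{proposition}

\begin{proof}
By Proposition \ref{corr}, the left-hand side is $\chi(U)$. Up to sign, this is the compactly supported Euler characteristic of the manifold $U$. The latter has the same parity as the number of fixed points of the semialgebraic involution $L\mapsto K_C\otimes L^{-1}$ of $U$. These fixed points are the real theta characteristics without sections. The non-real ones come in conjugate pairs.
\end{proof}

An even theta characteristic with sections is called a \emph{vanishing theta-null}. For odd $n$ we exclude the bundle $\kappa_0=\cO_C((n-3)/2)$ from this definition. Then a generic plane curve has no vanishing theta-nulls \cite[\S2.2]{DIK}. We look for curves with exactly one.

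Let $n\ge6$ and $(d_1,\dots,d_{n-4})=(3,3,1,\dots,1)$. Let $\mathcal M$ be the space of complex symmetric matrices $M$ of size $n-4$ whose entries are ternary forms of degrees $(d_i+d_j)/2$. If the curve $\det M=0$ is smooth, then the cokernel $\kappa$ of
\[
M\colon\cO(-3)^2\oplus\cO(-2)^{n-6}\to\cO^2\oplus\cO(-1)^{n-6}
\]
is a theta characteristic on it \cite[Theorem B]{B00}, and $h^0(\kappa)=2$.

\begin{proposition}\label{one}
For generic $M\in\mathcal M$, the curve $\det M=0$ is smooth, and $\kappa$ is its only vanishing theta-null.
\end{proposition}

The proof is a monodromy computation in the manner of Beauville \cite{B86}. It relies on the following result, which sharpens work of Janssen \cite{Ja}.

\begin{theorem}[{\cite[Theorem 6.2]{SSVZ}}]\label{ssvz}
Let $H$ be a finite $\Z_2$-vector space with a quadratic form $q$ and associated alternating form $\langle\,,\rangle$. Let $\mathcal B$ be a basis of a subspace $H'$, with $q=1$ on $\mathcal B$. Join $\delta,\delta'\in\mathcal B$ when $\langle\delta,\delta'\rangle=1$, and assume that this graph is connected and has an induced subgraph $E_6$. Then the group generated by the transvections $x\mapsto x+\langle x,\delta\rangle\delta$, $\delta\in\mathcal B$, is transitive on the non-fixed vectors with a given value of $q$ in each coset of $H'$.
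\end{theorem}

\begin{proof}[Proof of Proposition \ref{one}]
The property is Zariski open, so one example suffices. Start with a generic $M$. Let $F=\det M$, and let $\Delta$ be the cofactor of $M_{11}$, of degree $n-3$. The entries of $M$ vary in base-point-free systems. So, by Bertini's theorem, the curves $F=0$ and $\Delta=0$ are smooth, and the first coordinate of the kernel vector of $M$ has simple zeros $p_1,\dots,p_{g-1}$ on $F=0$. On this curve $\Delta$ is the square of that coordinate, up to a unit. Hence the two curves meet only at the points $p_i$, where they are simply tangent.

Adding a cubic form $m$ to $M_{11}$, we get the curves
\[
C_m\colon\ F+m\Delta=0,\qquad m\in B=\CC^{10}.
\]
Let $B^\circ\subset B$ correspond to the smooth ones. Let $\Gamma$ be the monodromy group of this family on $H=H^1(C_m;\Z_2)$, which we identify with $H_1(C_m;\Z_2)$ and with the $2$-torsion of the Jacobian. It fixes $\kappa$, so it preserves the quadratic form $q(\alpha)=h^0(\kappa\otimes\alpha)\bmod2$.

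\emph{Step 1: generators of $\Gamma$.} The set $B\setminus B^\circ$ is the union of hyperplanes $\Sigma_i$, on which $C_m$ is singular at $p_i$, and of the closure $\Sigma_0$ of the set where $C_m$ is singular at a point with $\Delta\ne0$. The latter set is the image of an affine bundle over $\{\Delta\ne0\}$, so $\Sigma_0$ is irreducible. A cubic can have arbitrary $1$-jets at two points, or an arbitrary $3$-jet at one point. A dimension count then shows that $\Sigma_0$ is a hypersurface, and that the generic curve of each $\Sigma_i$, $i\ge0$, has one node and no other singularity. In particular, this curve is irreducible.

A meridian of $\Sigma_0$ acts by a Picard--Lefschetz transvection. Near $p_i$, take local coordinates $x$ and $y=\Delta$. A family transversal to $\Sigma_i$ then has the form $x^2+y(t+c_1x+c_2y)+\dots=0$. The critical value of the left-hand side has order exactly two in $t$. So a meridian of $\Sigma_i$ acts by the square of a transvection, which is trivial modulo $2$. Thus $\Gamma$ is generated by the transvections in a single orbit $\mathcal V\subset H$ of vanishing cycles.

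\emph{Step 2: a basis of vanishing cycles.} In affine coordinates, choose a point where $\Delta\ne0$ and the fourth-order Taylor term of $F/\Delta$ is non-zero. Choose linear coordinates $x,y$ centered there in which this term contains $y^4$. Choose $m$ so that the $3$-jet of $F/\Delta+m$ is $x^3$. This is a singularity of type $E_6$, and cubic polynomials deform it versally. Hence $\mathcal V$ contains six cycles with intersection graph $E_6$. They are independent, since the $E_6$ form is non-degenerate modulo $2$. In particular $0\notin\mathcal V$, and the invariance of $q$ gives $q=1$ on $\mathcal V$.

Let $H'$ be the span of $\mathcal V$. A proper subspace of $H'$ which meets $\mathcal V$ is not $\Gamma$-invariant. So some $\delta\in\mathcal V$ lies outside it and is not orthogonal to it. Using this repeatedly, we extend the six cycles to a basis $\mathcal B\subset\mathcal V$ of $H'$ with a connected graph. Theorem \ref{ssvz} applies to $\mathcal B$, and the space of fixed vectors is $H'^\perp=H^\Gamma$.

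\emph{Step 3: the fixed vectors.} We claim that $H^\Gamma=0$ for even $n$, and $H^\Gamma=\{0,\kappa_0\otimes\kappa^{-1}\}$ for odd $n$. Let
\[
\mathcal Y=\{(p,m):p\in C_m,\ \Delta(p)\ne0\}.
\]
This is an affine bundle over the complement of a smooth plane curve of degree $n-3$. So $H^1(\mathcal Y;\Z_2)$ has order $\gcd(2,n-3)$.

The family over $B^\circ$ has the section $p_1$. By the Leray spectral sequence, any $\alpha\in H^\Gamma$ extends to its total space, and hence gives a class on the part $\mathcal Y^\circ$ of $\mathcal Y$ over $B^\circ$. By Step 1, $\mathcal Y\setminus\mathcal Y^\circ$ consists of one irreducible hypersurface over each $\Sigma_i$, whose meridian projects to a meridian of $\Sigma_i$. Adding a class pulled back from $B^\circ$, we make our class vanish on all these meridians. It then extends to $\mathcal Y$. Since $\alpha$ is determined by its restriction to $C_m\setminus\{p_1,\dots,p_{g-1}\}$, we get $|H^\Gamma|\le\gcd(2,n-3)$. For odd $n$, the class $\kappa_0\otimes\kappa^{-1}$ is invariant, and it is non-zero because $h^0(\kappa_0)\ge6$. The claim follows.

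\emph{Step 4: conclusion.} For generic $m$, the set of $\alpha\in H$ with $h^0(\kappa\otimes\alpha)>0$ is $\Gamma$-invariant. Suppose that it contains a vector $\alpha\notin H^\Gamma$ with $q(\alpha)=0$. By Theorem \ref{ssvz}, it contains every non-fixed vector of $\alpha+H'$ with $q=0$. It also contains all vectors with $q=1$. By Step 3, there is a Lagrangian subspace $E$ with $H^\Gamma\subset E\subset H'$, and there is a vector $\beta\in(\alpha+H')\setminus E$. The coset $\beta+E$ has no fixed vectors. So a whole translate of $E$ lies in $\Theta$.

This is impossible. In a suitable symplectic basis, with period matrix $\Omega$, it means that $\theta(\zeta+v/2,\Omega)=0$ for some $\zeta$ and all $v\in\Z^g$. Fourier inversion over $v\bmod2$ gives
\[
\sum_{j\in u+2\Z^g}\exp(\pi i\,j^t\Omega j+2\pi i\,j^t\zeta)=0\qquad\text{for all }u\in\Z^g .
\]
These sums are the second-order theta functions of the period matrix $2\Omega$. They have no common zero, because twice a principal polarization is base-point-free. Hence $\kappa$ is the only vanishing theta-null of $C_m$.
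\end{proof}

We can now prove the last statement of Theorem \ref{dep}. Smooth curves without vanishing theta-nulls form a non-empty Zariski open set of ternary forms. The restrictions of these forms to $z_3=0$ fill a non-empty Zariski open set $G$ of binary forms. The map $M\mapsto\det M|_{z_3=0}$ is surjective, as diagonal matrices show. So a generic $M$ has the property of Proposition \ref{one} and is mapped into $G$.

Given $A$, take a real diagonal $M$ with $\det M|_{z_3=0}=\prod(a_iz_1-z_2)$, and replace it with a nearby generic real matrix. The curve $C_0=\{\det M=0\}$ belongs to $\mathcal C_{A'}$ for a matrix $A'$ as close to $A$ as we wish, and it has exactly one vanishing theta-null. By the choice of $G$, the curves $C$ without vanishing theta-nulls are dense in $\mathcal C_{A'}$. For them $\nu(C)=\nu(C_0)+1$, so $\chi(\T_C)\ne\chi(\T_{C_0})$ by Proposition \ref{parity}. Theorem \ref{dep} is proved.

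\section{Discussion}\label{discussion}

By Theorem \ref{count}, the number of components of $\T_C$ is constant along any path of smooth curves in $\CA$. The jump in Theorem \ref{dep} therefore takes place in higher homology. It occurs at a regular value of the map $X\mapsto C_X$, so for $n\ge6$ the bifurcation set of this map can be strictly larger than the set of singular curves. We do not know the whole bifurcation set. Nor does our parity argument decide whether the topology of $\T_C$ differs on the two sides of the locus of curves with a vanishing theta-null.

For a resonant curve, Theorem \ref{dyn} says which components consist of global solutions, but it does not classify the individual solutions on the other components. This amounts to finding the translates of a given real subtorus which miss $\Theta$, and the rigid body shows that such translates exist. Singular spectral curves, and matrices $A$ with multiple or non-real eigenvalues, have not been treated here.

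\end{document}
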